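\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts}
\title{A Short Proof of the Rate Adaptive Theorem for Individual Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\vr{\mathbf}
\def\E{\mathbb{E}}
\def\Remp{R_{\mathrm{emp}}}
\def\half{\frac{1}{2}}

\begin{document}
\maketitle

\begin{abstract}
Lomnitz and Feder showed that feedback and common randomness suffice to attain the empirical mutual information, or its Gaussian counterpart, over a channel whose output is an arbitrary sequence. We give a short self-contained proof which treats discrete and continuous channels together. The decoder measures its statistics on a fixed number of predetermined frames and adds up the results. The convexity analysis of the original proof then reduces to the weak law of large numbers, and the total number of feedback bits does not grow with the block length.
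\end{abstract}

\section{Introduction}
Shayevitz and Feder \cite{SF} and Eswaran et al. \cite{Eswaran} showed that feedback lets a system match its rate to an individual noise or state sequence. Lomnitz and Feder \cite{Conf}\cite{Full} then dropped the channel model altogether. In their \textit{individual channel} the output $\vr y$ is arbitrary, and the rate is compared with a function $\Remp(\vr x,\vr y)$ of the sequences that actually occurred. Their main theorem states that one can approach the empirical mutual information for finite alphabets, and $-\half\log(1-\hat\rho^2)$ for real alphabets, where $\hat\rho$ is the empirical correlation factor.

We know of two earlier approaches to this result. The original proof, outlined in \cite{Conf} and given in \cite{Full}, rests on two tail bounds, two ``likely convexity'' lemmas, and further estimates of the rate lost in unused symbols. The later framework \cite{Framework} proves a general theorem for sequential decoding metrics which satisfy a tail condition and a summability condition. It then constructs such metrics, by weighting over a class of models in the discrete case and by a separate analysis in the Gaussian case.

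Both send the message in consecutive rateless blocks and evaluate a metric across each block. The end points of the blocks are dictated by $\vr y$, so the metric must behave well on intervals that an adversary can influence. Here we keep the rateless blocks, but measure the statistics on intervals that are fixed in advance. The resulting proof occupies Sections \ref{sec:scheme} and \ref{sec:proof}. It uses only elementary probability and the basic properties of entropy and types.

\section{Overview of the proof}\label{sec:overview}
We cut the $n$ channel uses into $N$ \textit{frames} of nearly equal length, where $N$ is a constant. Every candidate codeword receives a score in each frame, which is essentially the frame length times $\Remp$ measured in that frame. A block ends when the scores of some candidate add up to a threshold. This removes the three difficulties described in \cite[Section VI]{Conf}.

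\begin{itemize}
\item \emph{Lack of convexity.} $\Remp$ is a difference $\hat H(\vr x)-\hat H(\vr x|\vr y)$, and only the first term is concave in the harmful direction. There are just $N$ frames, all of them long and fixed, so by the law of large numbers this term is nearly the same in all of them.
\item \emph{The last symbol of a block.} A frame score is bounded and the scores are added, so a block overshoots the threshold by at most one frame score.
\item \emph{The unfinished block.} Its total score is below the threshold, so it costs no more than any other block.
\end{itemize}

In the continuous case we make the score bounded by replacing $1-\hat\rho^2$ with $1+\epsilon-\hat\rho^2$. The same change settles the error analysis, because the exponential moment of the modified score is exactly the relative volume of an ellipsoid. Compared with \cite{Framework}, no sequential metric or weighting has to be constructed, and there is no summability condition to verify. The saving is largest in the continuous case.

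Most of the ingredients are borrowed. Iterated rateless coding is taken from \cite{Conf}, and goes back to \cite{Shulman}\cite{Eswaran}. Feedback at the ends of fixed chunks appears in \cite{Eswaran}, where the channel is estimated by training. Adding up mutual information over time slots is familiar from hybrid ARQ and from rateless coding with state information at the decoder \cite{Caire}\cite{Draper}. Threshold decoding with stop feedback is analyzed in \cite{PPV}. Exponential moments of the unmodified correlation metric are used in \cite{MIMO}. The counting in Lemma~\ref{lem:moment} is standard \cite{CK}, and its ellipsoid identity is the normalization of the angular central Gaussian law \cite{Tyler}. Our contribution is to combine fixed frames with the modified score, so that the difficult steps are no longer needed.

The simplification has a price. The framework of \cite{Framework} covers many more rate functions and gives explicit overheads for finite $n$. We prove the theorem of \cite{Conf} in full, but do not attempt to match those overheads.

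\section{Definition of the rate adaptive system}\label{sec:definitions}
We use the model of \cite{Conf}. The message is an infinite bit sequence $\vr w$, and the two ends share a random variable $S$. The input $x_k$ is a function of $\vr w$, $S$ and the earlier feedback $\vr f^{k-1}$. The feedback $f_k$ is a function of $\vr y^k$ and $S$. After $n$ channel uses the decoder computes a rate $R$ and an estimate $\hat{\vr w}$ from $\vr y$ and $S$.

The output $\vr y$ is treated as a fixed sequence, and all probabilities are over $S$. The error probability is
\[
P_e^{(\vr w)}(\vr x,\vr y)=\Pr\left(\hat{\vr w}_1^{\lceil nR\rceil}\neq \vr w_1^{\lceil nR\rceil}\,\middle|\,\vr X=\vr x\right),
\]
where $\vr X$ is the random input. Logarithms are in base 2.

\section{Statement of the main result}\label{sec:statement}
In the \emph{discrete} case, $\mathcal X$ and $\mathcal Y$ are finite and $Q$ is any distribution on $\mathcal X$. In the \emph{continuous} case, $\mathcal X=\mathcal Y=\mathbb R$ and $Q=\mathcal N(0,P)$. For two vectors of equal length let
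\[
\Remp(\vr u,\vr v)=
\begin{cases}
\hat I(\vr u;\vr v) & \text{discrete}\\
\half\log\frac{1}{1-\hat\rho^2(\vr u,\vr v)} & \text{continuous.}
\end{cases}
\]
Here $\hat I$ is the mutual information of the joint type. The correlation factor is $\hat\rho=\vr u^T\vr v/(\|\vr u\|\|\vr v\|)$, with $\hat\rho=0$ if either vector is zero.

\begin{theorem}[{\cite[Theorem 1]{Conf}}]\label{thm:main}
Let $P_e,P_A,\delta,\bar R>0$. For all sufficiently large $n$ there exist a system as in Section~\ref{sec:definitions} and a set $J\subset\mathcal X^n$ with the following properties.
\begin{enumerate}
\item $\vr X\sim Q^n$, whatever the message and the feedback.
\item $P_e^{(\vr w)}(\vr x,\vr y)<P_e$ for all $\vr w$, $\vr x$ and $\vr y$.
\item Whenever the input is $\vr x\notin J$, for every $\vr y$,
\[
R\geq\min\left[\Remp(\vr x,\vr y)-\delta,\ \bar R\right].
\]
\item $Q^n(J)\leq P_A$.
\end{enumerate}
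\end{theorem}

We prove claim 1 both when the encoder is given a prescribed feedback sequence and when it is connected to the decoder, with any $\vr y$. In the latter case each input is also independent of the feedback that precedes it. Claim 3 holds for every realization of $S$, even when decoding errors occur, and $J$ depends on neither $\vr y$ nor $S$.

The system uses a total of $N$ feedback bits, where $N$ does not depend on $n$, $P_e$ or $P_A$. In particular the theorem holds with zero rate feedback.

\section{The rate adaptive scheme}\label{sec:scheme}
\subsection{The metric}
Let $\epsilon=(2^{2\delta/3}-1)\,2^{-2(\bar R+\delta)}$, which lies in $(0,1)$, and define
\begin{equation}\label{eq:metric}
\mu(\vr u,\vr v)=
\begin{cases}
\hat I(\vr u;\vr v) & \text{discrete}\\
\half\log\frac{1}{1+\epsilon-\hat\rho^2(\vr u,\vr v)} & \text{continuous.}
\end{cases}
\end{equation}
Then $\mu\leq c$, where $c=\log|\mathcal X|$ in the discrete case and $c=\half\log\frac1\epsilon$ in the continuous case. Moreover,
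\begin{equation}\label{eq:close}
\mu\geq r-\delta/3,\qquad\text{where } r=\min[\Remp,\ \bar R+\delta].
\end{equation}
This is trivial in the discrete case. In the continuous case it follows by adding the inequalities $1-\hat\rho^2\leq 2^{-2r}$ and $\epsilon\leq(2^{2\delta/3}-1)2^{-2r}$.

\subsection{Frames and blocks}
Fix an integer $L\geq 3(c^2+c+2)/\delta$ and let $N=L^2$. For $n\geq N$ put
\[
m=\lceil n/N\rceil,\qquad K=Lm,\qquad T=K+m .
\]
Divide the channel uses into $N$ consecutive frames with lengths $n_j\in\{\lfloor n/N\rfloor,m\}$. We write $\vr x_{[j]}$ and $\vr y_{[j]}$ for the parts of $\vr x$ and $\vr y$ in frame $j$. Divide the message into $K$-bit strings $i_1,i_2,\ldots$

The common randomness consists of independent words
\[
C_{b,i,j}\sim Q^{n_j},\qquad 1\leq b,j\leq N,\quad i\in\{0,1\}^K .
\]
Block $b$ carries the string $i_b$ and starts in frame $j_b$, where $j_1=1$. In each frame $j$ of block $b$ the system acts as follows.
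\begin{enumerate}
\item The encoder sends $C_{b,i_b,j}$.
\item The decoder checks whether some $i$ satisfies
\begin{equation}\label{eq:test}
\sum_{l=j_b}^{j} n_l\,\mu\left(C_{b,i,l},\vr y_{[l]}\right)\geq T .
\end{equation}
\item If so, it takes the first such $i$ as its estimate of $i_b$ and feeds back $1$, and both sides set $j_{b+1}=j+1$. Otherwise it feeds back $0$ and the block continues.
\end{enumerate}
After frame $N$ the decoder outputs its estimates for the $B$ completed blocks and declares $R=BK/n$.

\section{Proof of the main result}\label{sec:proof}
\subsection{Two properties of the metric}
For vectors of length $\ell$, in the discrete case, let $\hat H(\vr u)$ and $\hat H(\vr u|\vr v)$ be the empirical entropy and conditional entropy. In the continuous case put
\begin{align*}
\hat H(\vr u)&=\half\log\frac{\|\vr u\|^2}{\ell},\\
\hat H(\vr u|\vr v)&=\min_{\alpha\in\mathbb R}\ \half\log\frac{\|\vr u-\alpha\vr v\|^2+\epsilon\|\vr u\|^2}{\ell}.
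\end{align*}
Since $\min_\alpha\|\vr u-\alpha\vr v\|^2=(1-\hat\rho^2)\|\vr u\|^2$, in both cases
\begin{equation}\label{eq:difference}
\mu(\vr u,\vr v)=\hat H(\vr u)-\hat H(\vr u|\vr v),
\end{equation}
provided that $\vr u\neq 0$ in the continuous case.

\begin{lemma}\label{lem:moment}
Let $Z=(n+1)^{|\mathcal X||\mathcal Y|}$ in the discrete case and $Z=\epsilon^{-1/2}$ in the continuous case. If $\ell\leq n$, $\vr v\in\mathcal Y^\ell$ and $\vr U\sim Q^\ell$, then $\E\,2^{\ell\mu(\vr U,\vr v)}\leq Z$.
\end{lemma}

\begin{proof}
\emph{Discrete case.} We have $Q^\ell(\vr u)\leq 2^{-\ell\hat H(\vr u)}$. Also $2^{-\ell\hat H(\vr u|\vr v)}=\prod_k V(u_k|v_k)$, where $V$ is the conditional type of $\vr u$ given $\vr v$. There are at most $Z$ conditional types, so
\[
\E\,2^{\ell\mu}\leq\sum_{\vr u}2^{-\ell\hat H(\vr u|\vr v)}\leq\sum_V\sum_{\vr u}\prod_k V(u_k|v_k)\leq Z .
\]

\emph{Continuous case.} If $\vr v=0$ then $\mu<0$ and the claim is clear. Otherwise let $A=(1+\epsilon)I-\vr v\vr v^T/\|\vr v\|^2$, which has determinant $\epsilon(1+\epsilon)^{\ell-1}$. The vector $\theta=\vr U/\|\vr U\|$ is uniform on the unit sphere, and $2^{\mu}=(\theta^TA\theta)^{-1/2}$ is the radius of the ellipsoid $\{\vr z:\vr z^TA\vr z\leq1\}$ in the direction $\theta$. By polar coordinates, the mean of the $\ell$-th power of this radius is the volume of the ellipsoid divided by that of the unit ball. Hence $\E\,2^{\ell\mu}=(\det A)^{-1/2}\leq Z$.
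\end{proof}

\begin{lemma}\label{lem:frames}
There is a set $J\subset\mathcal X^n$, with $Q^n(J)\to0$ as $n\to\infty$, such that for all $\vr x\notin J$ and all $\vr y$,
\[
\bar\mu:=\sum_{j=1}^N\frac{n_j}{n}\,\mu(\vr x_{[j]},\vr y_{[j]})\geq\mu(\vr x,\vr y)-\delta/3 .
\]
\end{lemma}

\begin{proof}
Let $h=H(Q)$ in the discrete case and $h=\half\log P$ in the continuous case. Let $J$ consist of those $\vr x$ for which at least one of
\[
\hat H(\vr x),\ \hat H(\vr x_{[1]}),\ \ldots,\ \hat H(\vr x_{[N]})
\]
differs from $h$ by more than $\delta/6$. Each of these $N+1$ quantities tends to $h$ in probability, by the weak law of large numbers and continuity. As $N$ is fixed, $Q^n(J)\to0$.

For $\vr x\notin J$ all these quantities are finite, and $\hat H(\vr x_{[j]})\geq\hat H(\vr x)-\delta/3$. By \eqref{eq:difference} it remains to show that
\[
\sum_j\frac{n_j}{n}\hat H(\vr x_{[j]}|\vr y_{[j]})\leq\hat H(\vr x|\vr y).
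\]
In the discrete case this is the concavity of conditional entropy, since the joint type of $(\vr x,\vr y)$ is the weighted average of the joint types of the frames. In the continuous case, substitute in every frame the $\alpha$ that attains $\hat H(\vr x|\vr y)$, and apply the concavity of the logarithm.
\end{proof}

Lemma~\ref{lem:frames} gives claim 4 for large $n$. For the other claims, fix $\vr w$ and $\vr y$.

\subsection{The input distribution}
If the feedback sequence is prescribed, the encoder sends a fixed choice of independent words, so $\vr X\sim Q^n$.

Now connect the decoder, and let $W=(C_{b,i,j}:i\neq i_b)$ be the family of all wrong words. Condition on $W$ and on all words of the frames before $j$. This determines the earlier inputs, the earlier feedback, and the block $b$ to which frame $j$ belongs. The word $\vr X_{[j]}=C_{b,i_b,j}$ is not among those conditioned on, so its conditional law is $Q^{n_j}$. By induction on $j$, the input has law $Q^n$ and \emph{is independent of $W$}. This proves claim 1.

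\subsection{The error probability}
The test \eqref{eq:test} involves only wrong words and words that were actually sent. The whole run is therefore a function of the independent pair $(\vr X,W)$. Conditioning on $\vr X=\vr x$ amounts to substituting $\vr x$ in this function, and leaves the law of $W$ unchanged. This also specifies the conditional probability at inputs of probability zero.

Whatever $\vr x$ is, an error requires that
\[
\sum_{l=j'}^{j}n_l\,\mu(C_{b,i,l},\vr y_{[l]})\geq T
\]
for some $b$, some $i\neq i_b$ and some $j'\leq j$. This event depends on $W$ alone. There are at most $N^32^K$ choices of $(b,i,j',j)$. For each choice the terms are independent, so by Markov's inequality and Lemma~\ref{lem:moment} its probability is at most $Z^N2^{-T}$. Thus for every $\vr x$,
\begin{equation}\label{eq:error}
P_e^{(\vr w)}(\vr x,\vr y)\leq N^3Z^N2^{K-T}\leq N^3Z^N2^{-n/N}.
\end{equation}
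Since $N$ is fixed and $Z$ is at most polynomial in $n$, the right side tends to zero. This proves claim 2.

\subsection{The rate}
Call $n_j\mu(\vr x_{[j]},\vr y_{[j]})$ the score of frame $j$. Each score is at most $mc$, and the scores add up to $n\bar\mu$.

As long as a block has not ended, its total score is below $T$, for otherwise $i=i_b$ would satisfy \eqref{eq:test}. Hence each of the $B$ completed blocks has total score below $T+mc$. So does the unfinished block, which may be empty. Therefore
\[
n\bar\mu<(B+1)(T+mc)=(B+1)\,m\,(L+1+c).
\]
Using $\bar\mu\leq c$ and $m\leq 2n/L^2$, we obtain
\begin{align*}
R=\frac{BLm}{n}&>\bar\mu-\frac{1+c}{L+1+c}\,\bar\mu-\frac{Lm}{n}\\
&\geq\bar\mu-\frac{c^2+c+2}{L}\ \geq\ \bar\mu-\frac{\delta}{3}.
\end{align*}
For $\vr x\notin J$, Lemma~\ref{lem:frames} and \eqref{eq:close} now give
\[
R>\mu(\vr x,\vr y)-\frac{2\delta}{3}\geq\min\left[\Remp(\vr x,\vr y)-\delta,\ \bar R\right].
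\]
This is claim 3, and Theorem~\ref{thm:main} is proved. \hfill$\qed$

\section{Examples}\label{sec:examples}
\subsection{A sequence in the exceptional set}
The bad input exhibited in \cite{Conf} consists of $n/2$ zeros followed by $n/2$ ones, under the uniform binary prior. If $\vr y=\vr x$ then $\hat I(\vr x;\vr y)=1$. However, the input is constant on all frames but at most one, and a constant frame has score zero. Such a frame has $\hat H(\vr x_{[j]})=0$ while $h=1$, so this input belongs to $J$ for small $\delta$.

\subsection{Removing the exceptional set for finite alphabets}
The set $J$ is absent from \cite{Framework}, where the metric compares a conditional probability of the input with the prior. The same device works here. Discard the letters with $Q(x)=0$, which are never sent, and use
\[
\mu(\vr u,\vr v)=-\frac1\ell\log Q^\ell(\vr u)-\hat H(\vr u|\vr v)\ \geq\ \hat I(\vr u;\vr v),
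\]
with $c=-\log\min_xQ(x)$. The proof of Lemma~\ref{lem:moment} still applies, and its first inequality becomes an equality. Lemma~\ref{lem:frames} holds with $J=\emptyset$, because $\log Q^n$ is additive over frames. The rest of the proof is unchanged.

\section{Further study}\label{sec:further}
The fixed frames suggest two questions.
\begin{itemize}
\item For fixed finite alphabets, the scheme uses $O(\delta^{-2})$ feedback bits in total. What is the smallest number that allows a rate loss of $\delta$?
\item If $N$ grows with $n$, how close can a scheme with fixed frames come to the overheads obtained in \cite{Framework}?
\end{itemize}

\end{document}
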